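\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\rr}{\mathtt r}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assn}{Assumption}

\title{Large deviations for deformed Wigner matrices\\ with outliers and general sub-Gaussian entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove large deviation principles at speed $N$, on the whole real line, for the largest eigenvalue of a Wigner matrix plus a full-rank deterministic matrix with finitely many outliers. For sharp sub-Gaussian entries, the deformation can be any self-adjoint matrix whose outlying eigenvectors put vanishing mass on every set of $\sqrt N$ coordinates. The rate function is then the Gaussian one, and this threshold is optimal. For real i.i.d.\ sub-Gaussian entries that need not be sharp, we treat all diagonal deformations, under a tail regularity condition that cannot be omitted. For the Gaussian ensembles we obtain the joint large deviation principle for all outliers, as conjectured by Boursier and Guionnet.
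\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Deformed ensembles and their outliers.}
We study the large deviations of the top eigenvalues $\lambda_1(X_N)\ge\lambda_2(X_N)\ge\cdots$ of
\[
X_N=H_N+D_N,\qquad H_N=\frac{W_N}{\sqrt N}.
\]
Here $W_N$ is a real or complex Wigner matrix with sub-Gaussian entries, and $D_N$ is deterministic and self-adjoint. If the empirical spectral measure $\hat\mu_{D_N}$ tends to $\mu_D$, then $\hat\mu_{X_N}$ tends to the free convolution of $\mu_D$ with the semicircle law \cite{Pas}. An eigenvalue of $D_N$ that stays to the right of the support of $\mu_D$ is called an \emph{outlier}. A large enough outlier produces an outlier of $X_N$ \cite{BBP,CDFF}, and then $\lambda_1(X_N)$ can deviate at speed $N$ in both directions.

\subsection{Earlier large deviation principles.}
For $D_N=0$, the large deviation principle (LDP) for $\lambda_1$ was proved for the GOE in \cite{BDG}. Guionnet and Husson \cite{GH20} extended it to sharp sub-Gaussian entries by tilting with spherical integrals. For other sub-Gaussian laws the rate function is not universal. This was found in \cite{AGH}, and Cook, Ducatez and Guionnet \cite{CDG} proved a full LDP under further conditions on the log-Laplace transform, including a bounded second derivative.

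For full-rank $D_N$ without outliers, McKenna \cite{McK} proved the LDP for Gaussian entries. For sharp sub-Gaussian entries with a concentration property, and diagonal $D_N$, he proved it below a threshold $x_c$. Husson and McKenna \cite[Theorem C.4]{HM} removed the threshold and the technical assumptions. Their theorem still requires sharp entries, a diagonal deformation in the non-Gaussian case, and no outliers.

LDPs with outliers are known for Gaussian entries. Finite-rank deformations are treated in \cite{Mai,GH22}. Boursier and Guionnet \cite{BG} treated a full-rank deformation with one outlier, and conjectured the joint LDP for several. The recent papers \cite{GHR1,GHR2} concern other structured Gaussian models.

\subsection{Large deviations by small steps.}
Tilting by spherical integrals does not detect deviations of an outlier to the left, as observed in \cite{McK}. We use it only for upper bounds on the right tail, and otherwise rely on three arguments.

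First, we add the noise in many small steps and steer each outlier along a path. For Gaussian noise, concentration of measure at each step shows that the best path gives the true rate. For general entries, revealing a sparse quasi-random set of entries at each step gives the same lower bound. The path picture is that of Donati-Martin and Ma\"ida \cite{DM} for a rank-one initial condition, and the use of adapted drifts is in the spirit of \cite{BD}.

Second, we restrict the Rayleigh quotient to delocalized vectors and apply Lindeberg's method (see \cite{Cha}) at the exponential scale. For the left tail, we then remove the restriction in the Gaussian model by a Minkowski symmetrization.

Third, when $D_N$ is diagonal we condition on the rows that carry the localized part of the deviation. A Schur complement turns these rows into new, delocalized outliers. The splitting of the eigenvector, the scale $N^{-1/4}$ and the pigeonholing over scales come from \cite{AGH,CDG}.

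Section \ref{s:main} states the results and gives two examples. Section \ref{s:over} reduces the first two theorems to four bounds. Section \ref{s:step} analyzes one step, and Sections \ref{s:lower} and \ref{s:upper} prove the four bounds. Section \ref{s:diag} treats diagonal deformations. Section \ref{s:rate} contains the deterministic facts about the rate functions.

\subsection*{Conventions.}
We set $\beta=1$ in the real case and $\beta=2$ in the complex case, and often drop the index $N$. We write $\|\cdot\|$ for the Euclidean and operator norms, $\circ$ for the entrywise product, and $v_T$ for the restriction of a vector to a set $T$ of coordinates. Constants $C$ do not depend on $N$.

For a compactly supported probability measure $\nu$, let $\rr(\nu)$ be the right end of its support, and let
\[
G_\nu(z)=\int\frac{\nu(dy)}{z-y},\qquad U_\nu(z)=\int\log(z-y)\,\nu(dy).
\]
Values at $\rr(\nu)$ are limits from the right. Let $\mu_t$ be the free convolution of $\mu_D$ with the semicircle law of variance $t$, and write $\rr_t,G_t,U_t$ for its edge and transforms. For $t>0$, the function $h_t(w)=w+tG_0(w)$ is strictly convex on $[\rr_0,\infty)$. Its minimizer $c_t$ is nondecreasing in $t$. By subordination \cite{Bia,CDFF}, $h_t$ is an increasing bijection from $[c_t,\infty)$ onto $[\rr_t,\infty)$, and
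\begin{equation}\label{e:sub}
G_t(h_t(w))=G_0(w),\qquad U_t(h_t(w))=U_0(w)+\tfrac t2G_0(w)^2\qquad(w\ge c_t).
\end{equation}
The second identity follows by integrating the first. Let $\omega_t$ be the inverse bijection, and let $\rho_t(d)=h_t(d\vee c_t)$. At $t=0$, the maps $h_t,\omega_t,\rho_t$ are the identity and $c_t=\rr_0$. We abbreviate
\[
(\rr,G,U)=(\rr_0,G_0,U_0),\qquad (h,\omega,\rho)=(h_1,\omega_1,\rho_1).
\]

All our statements concern arbitrary sequences and hold along subsequences. By extraction, they are therefore uniform over deformations of bounded norm satisfying their hypotheses, and can be applied conditionally to a random deformation independent of the noise. Deleting $o(N)$ rows and columns changes the normalization by a factor $1+o(1)$, which we ignore.

\section{Main results}\label{s:main}

\subsection{Assumptions.}
The following two assumptions are always in force.

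\begin{assn}\label{a:D}
The matrix $D_N$ is deterministic and self-adjoint (real if $\beta=1$), $\sup_N\|D_N\|<\infty$, and $\hat\mu_{D_N}\to\mu_D$ weakly. For each fixed $i$ we have $\lambda_i(D_N)\to d_i$, where, for some $k\ge0$,
\[
d_1\ge\dots\ge d_k>\rr=d_{k+1}=d_{k+2}=\cdots.
\]
\end{assn}

\begin{assn}\label{a:W}
The entries of $W_N$ are independent up to symmetry, and $\E e^{c|W_{ij}|^2}\le2$ for a fixed $c>0$. Their real and imaginary parts have the same means and covariances as under the density proportional to $\exp(-\beta\tr W^2/4)$.
\end{assn}

\begin{defn}
For a vector $v$, let $\|v\|_\star=\max\{\|v_T\|:|T|=\lceil\sqrt N\rceil\}$. The outliers of $D_N$ are \emph{delocalized} if orthonormal eigenvectors $v_1,\dots,v_k$ for its top $k$ eigenvalues satisfy $\|v_i\|_\star\to0$. This condition is empty when $k=0$.
\end{defn}

Individual results use one of the following hypotheses on $W_N$.

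\medskip\noindent\textbf{Gaussian Hypothesis.} $H_N$ is a GOE or GUE matrix.

\medskip\noindent\textbf{SSG Hypothesis} (sharp sub-Gaussian). The Laplace transform of each entry of $W_N$ is everywhere at most that of the corresponding Gaussian entry.

\medskip\noindent\textbf{Regular Hypothesis.} We have $\beta=1$. The variables $W_{ij}$, $i<j$, and $W_{ii}/\sqrt2$ have a common law $\mu$ that does not depend on $N$. The bounded function
\[
\psi(t)=\frac2{t^2}\log\int e^{ty}\mu(dy),\qquad\psi(0)=1,
\]
has limits $\psi(+\infty)$ and $\psi(-\infty)$, which need not be equal.

\medskip
Every bounded, centered law of variance one is regular. So is the normalized product of a Bernoulli variable and an independent Gaussian.

\subsection{Main results.}

\begin{defn}
For $d\ge\rr$, let $I_d=I_d^++I_d^-$, where
\[
I_d^+(x)=\frac\beta2\int_d^\infty(x-h(w))_+\,dw,\qquad
I_d^-(x)=\begin{cases}\displaystyle\frac\beta2\int_{\omega(x)}^{d\vee\omega(x)}(h(w)-x)\,dw,&x\ge\rr_1,\\ +\infty,&x<\rr_1.\end{cases}
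\]
\end{defn}

On $x\ge\rr_1$, both functions are jointly continuous in $(d,x)$. They are convex in $x$, since $\partial_xI_d^-=-\frac\beta2(d-\omega(x))_+$. The function $I_d^+$ is positive exactly for $x>\rho(d)$ and is nonincreasing in $d$. The function $I_d^-$ is positive exactly for $x<\rho(d)$ and is nondecreasing in $d$.

\begin{thm}\label{t:univ}
Suppose that the outliers of $D_N$ are delocalized, and let
\[
I(x)=I_{d_1}^+(x)+\sum_{i\ge1}I_{d_i}^-(x).
\]
\begin{enumerate}
\item Under the SSG Hypothesis, $\lambda_1(X_N)$ satisfies an LDP at speed $N$ with the good rate function $I$.
\item Under Assumptions \ref{a:D} and \ref{a:W} alone, the large-deviations lower bound with rate $I$ holds for all open sets. The upper bound holds for all closed subsets of $(-\infty,\rho(d_1)]$.
\end{enumerate}
\end{thm}

\begin{thm}\label{t:joint}
Assume the Gaussian Hypothesis, and let $m\ge k\vee1$. Then $(\lambda_1(X_N),\dots,\lambda_m(X_N))$ satisfies an LDP at speed $N$. Its good rate function is $\sum_{i\le m}I_{d_i}(x_i)$ if $x_1\ge\dots\ge x_m$, and $+\infty$ otherwise.
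\end{thm}

\begin{rem}
The case $k=0$ of Theorem \ref{t:univ} contains the main theorem of \cite{McK} and \cite[Theorem C.4]{HM}, and extends them to non-diagonal $D_N$. Part 2 says that the left tail of a delocalized outlier is the same for \emph{all} sub-Gaussian entries. Up to the reflection $x\mapsto-x$, the case $m=k$ of Theorem \ref{t:joint} is Conjecture 1 of \cite{BG}.
\end{rem}

For diagonal $D_N$ the outliers are localized, and the rate function depends on $\mu$. To define it, let $\chi_1,\chi_2,\dots$ be i.i.d.\ with law $\mu$, and let $g$ be an independent standard Gaussian.

\begin{defn}
A \emph{profile} $p=(\zeta,\pi)$ consists of a finitely supported real sequence $\zeta$ and a finitely supported positive measure $\pi$ on $\R\setminus\{0\}$, of mass $|\pi|=1-\sum\zeta_i^2$. Put
\[
\bar\pi=\pi+\sum_{\zeta_i\ne0}\zeta_i^2\delta_{\operatorname{sgn}(\zeta_i)\infty},\qquad
d_p=\sum d_i\zeta_i^2+\rr|\pi|,\qquad \xi_p=\sum\zeta_i\chi_i+\sqrt{|\pi|}\,g.
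\]
For $w>\rr$, define
\begin{align*}
\Psi^+_{p,w}(s)&=\frac s2d_p+\frac{s^2}4\iint\psi(stt')\,\bar\pi(dt)\bar\pi(dt')+\int\log\E\exp\Big(\frac{s\xi_p^2}{2(w-y)}\Big)\mu_D(dy),\\
K^+(x,w)&=\inf_p\sup_{s\ge0}\Big\{\frac{sx}2-\Psi_{p,w}^+(s)\Big\},\qquad
\mc I^+(x)=\inf_{w>\rr}\{K^+(x,w)+I_w^+(x)\}.
\end{align*}
Now let $k\ge1$, $\mathbf w\in(\rr,\infty)^k$ and $\chi=(\chi_1,\dots,\chi_k)$. For $k$-tuples $\Theta=(\Theta_i)$ and $M=(M_i)$ of symmetric $k\times k$ matrices, put $\bar\Theta=\sum_i\Theta_i$ and define
\begin{align*}
\Psi_{\mathbf w}^-(\Theta)&=-\frac12\sum_ad_a\bar\Theta_{aa}+\frac14\sum_{a,b}\bar\Theta_{ab}^2\,\psi(-\bar\Theta_{ab}\cdot\infty)+\int\log\E\exp\Big(-\sum_i\frac{\ip{\chi,\Theta_i\chi}}{2(w_i-y)}\Big)\mu_D(dy),\\
L_{\mathbf w}(M)&=\sup_{\Theta_1,\dots,\Theta_k\ge0}\Big\{-\frac12\sum_i\tr\Theta_iM_i-\Psi^-_{\mathbf w}(\Theta)\Big\},\\
\mc I^-(x)&=\inf\Big\{L_{\mathbf w}(M)+\sum_iI^-_{w_i}(x):\ \mathbf w\in(\rr,\infty)^k,\ \lambda_i(M_i)\le x\text{ for all }i\Big\}.
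\end{align*}
\end{defn}

In both formulas, the first term is the cost of making a few rows act as delocalized outliers at $w$ or $\mathbf w$. The second is the Gaussian cost of the remaining deviation.

\begin{thm}\label{t:diag}
Assume the Regular Hypothesis, and let $D_N$ be diagonal. Then $\lambda_1(X_N)$ satisfies an LDP at speed $N$ with the good rate function
\[
\mc I(x)=\begin{cases}+\infty,&x<\rr_1,\\ \mc I^-(x+),&\rr_1\le x<\rho(d_1),\\0,&x=\rho(d_1),\\ \mc I^+(x-),&x>\rho(d_1),\end{cases}
\]
where $x\pm$ denote one-sided limits. This function vanishes only at $\rho(d_1)$.
\end{thm}

\begin{rem}
Even for $D_N=0$, Theorem \ref{t:diag} dispenses with the bound on the second derivative of the log-Laplace transform used in \cite{CDG}.
\end{rem}

\begin{rem}
Three cases remain open. We prove the joint upper bound only for Gaussian entries. We prove Theorem \ref{t:diag} only for real entries. Finally, we have no full LDP for non-diagonal $D_N$ when the entries are not sharp or the outliers are localized; the next example shows that with localized outliers the spectrum of $D_N$ cannot determine the answer.
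\end{rem}

\subsection{First example (localized outliers).}
The threshold $\sqrt N$ in the definition of delocalization is optimal.

\begin{prop}\label{p:rad}
Let $W_{ij}$, $i<j$, and $W_{ii}/\sqrt2$ be uniform signs. If $d_1>d_2$ and $\liminf\|v_1\|_\star>0$, then for every $x>h(d_1)$,
\[
\limsup_{N\to\infty}\frac1N\log\P(\lambda_1(X_N)\ge x)<-I(x).
\]
\end{prop}

Thus, for these entries and $k=1$, the conclusion of Theorem \ref{t:univ} holds if and only if $\|v_1\|_\star\to0$. For instance, a spike spread evenly over $n$ coordinates has the Gaussian rate if and only if $n/\sqrt N\to\infty$. If we alternate between a flat spike and a coordinate spike according to the parity of $N$, there is no LDP at all.

\subsection{Second example (irregular tails).}
Theorem \ref{t:diag} is false for general sub-Gaussian $\mu$. Let $a_n=2^{2^n}$. Take a symmetric $\mu$ of variance one with mass $e^{-a_n^2}$ at each of $\pm a_n$, $n\ge1$, and no other mass outside $[-2,2]$. Let $D_N=\diag(4,0,\dots,0)$.

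If $N=a_n^2/8$, then $X_{11}=0$ with probability $e^{-8N}$, and conditionally on this event $\lambda_1(X_N)\to2$. Hence $\P(\lambda_1\le3)\ge\frac12e^{-8N}$ for large $n$. If $N=a_n^3$, then $\lambda_1<7/2$ forces $W_{11}/\sqrt2\le-a_{n+1}$, which has probability at most $2e^{-N^{4/3}}$. No LDP at speed $N$ is compatible with both estimates.

\section{Proof overview}\label{s:over}

\subsection{Standard estimates.}
We use the following known facts.
\begin{enumerate}
\item[(E1)] For every $L$ there is $K$ such that $\P(\|H\|>K)\le e^{-LN}$ for large $N$. This follows from a net argument.
\item[(E2)] For every weak neighborhood $V$ of $\mu_1$, we have $\frac1N\log\P(\hat\mu_X\notin V)\to-\infty$. Indeed, the entries of $W$ exceeding $\log N$ contribute more than $\eps N$ to $\tr H^2$ with probability at most $e^{-c_\eps N^2}$, and the remaining part concentrates at speed $N^2/\log^2N$ by Talagrand's inequality. See \cite{GZ} and \cite[Appendices A and B]{HM}.
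\item[(E3)] \cite[Theorem 6]{GM} Suppose that $\|Y_N\|\le C$, $\hat\mu_{Y_N}\to\nu$ and $\lambda_1(Y_N)\to y$. For $s>0$ and $e$ uniform on the unit sphere,
\[
\frac2{\beta N}\log\E_e\,e^{\beta Ns\ip{e,Y_Ne}/2}\to\inf_{w>y}\{sw-U_\nu(w)\}-1-\log s.
\]
\item[(E4)] A uniform unit vector $v$ in any subspace of dimension at least $N/\log N$ has $\E\|v\|_\infty\le C\log N/\sqrt N$. Hence $\E\|v\|_\star\le N^{-1/5}$ for large $N$.
\end{enumerate}
Let $\hat v$ be $v$ with its $\lceil\sqrt N\rceil$ largest coordinates set to zero. Then
\begin{equation}\label{e:hat}
\|v-\hat v\|=\|v\|_\star,\qquad\|\hat v\|_\infty\le N^{-1/4}\|v\|_\star.
\end{equation}

For $d\ge\rr$ and $x\ge\rr_1$ we also define a point $\gamma=\gamma(d,x)$. If $x\ge\rho(d)$, it is the least $w\ge d$ with $h(w)\le x$, so that $\gamma\le\omega(x)$. If $x<\rho(d)$, it is $d$, so that $\gamma>\omega(x)$. In both cases $G(\gamma)<\infty$, and \eqref{e:sub} gives
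\begin{equation}\label{e:I}
\frac2\beta I_d(x)=\int_\gamma^{\omega(x)}(x-h(w))\,dw=\frac{(x-\gamma)^2}2+U(\gamma)-U_1(x).
\end{equation}

\subsection{Four bounds.}

\begin{prop}\label{p:A}
Suppose that the outliers are delocalized. Let $m\ge k\vee1$, $x_1\ge\dots\ge x_m\ge\rr_1$ and $\eps>0$. Then
\[
\liminf_{N\to\infty}\frac1N\log\P\Big(\max_{i\le m}|\lambda_i(X)-x_i|<\eps\Big)\ge-\sum_{i\le m}I_{d_i}(x_i).
\]
\end{prop}

\begin{prop}\label{p:B}
Under the Gaussian Hypothesis, for all $m$ and $x_1\ge\dots\ge x_m$,
\[
\lim_{\eps\downarrow0}\limsup_{N\to\infty}\frac1N\log\P\Big(\max_{i\le m}|\lambda_i(X)-x_i|<\eps\Big)\le-\sum_{i\le m}I_{d_i}(x_i).
\]
\end{prop}

\begin{prop}\label{p:C}
If the outliers are delocalized, then for all $x$,
\[
\limsup_{N\to\infty}\frac1N\log\P(\lambda_1(X)\le x)\le-\sum_{i\ge1}I^-_{d_i}(x).
\]
\end{prop}

\begin{prop}\label{p:D}
Under the SSG Hypothesis, for all $x$,
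\[
\limsup_{N\to\infty}\frac1N\log\P(\lambda_1(X)\ge x)\le-I^+_{d_1}(x).
\]
\end{prop}

\begin{proof}[Proof of Theorems \ref{t:univ} and \ref{t:joint}]
Proposition \ref{p:A}, with $x_1=x$ and $x_i=x\wedge\rho(d_i)$ for $i\ge2$, gives the lower bound in Theorem \ref{t:univ}. The function $I$ vanishes at $\rho(d_1)$ and is monotone on each side of this point, so Propositions \ref{p:C} and \ref{p:D} give the upper bounds.

In the Gaussian case, invariance and (E4) allow us to assume that the outliers are delocalized. Then Propositions \ref{p:A} and \ref{p:B} form a weak LDP, and (E1) gives exponential tightness.
\end{proof}

\section{Typical behavior during one step}\label{s:step}

Fix $\delta>0$. A sequence $Y=Y_N$ of self-adjoint matrices of bounded norm has \emph{type} $(t;y_1,\dots,y_m)$ if $\hat\mu_Y\to\mu_t$ and $\lambda_i(Y)\to y_i$ for $i\le m$. The type is \emph{exact} if also $\lambda_{m+1}(Y)\to\rr_t$. A family of at most $N^2$ matrices $B$ of bounded norm is \emph{balanced} for $Y$ if, for every continuous $f$,
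\[
\max_B\Big|\frac1N\tr Bf(Y)-\delta\int f\,d\mu_t\Big|\to0.
\]
By polynomial approximation, this property survives bounded perturbations of $Y$ whose Hilbert--Schmidt norm is $o(\sqrt N)$. Finally, set
\begin{equation}\label{e:rho}
\rho_{t,\delta}(y)=\inf_{z>y}\{z+\delta G_t(z)\}=h_{t+\delta}\big(\omega_t(y)\vee c_{t+\delta}\big),
\end{equation}
where the equality follows from \eqref{e:sub}.

\begin{lem}\label{l:step}
Let $Y$ be deterministic of type $(t;y_1,\dots,y_m)$. Let $Z$ be self-adjoint with independent centered entries, such that the $\sqrt NZ_{ij}$ are uniformly sub-Gaussian. Suppose that the matrices $\diag(N\E|Z_{ij}|^2:j\le N)$, $i\le N$, form a balanced family for $Y$. Then the following hold in probability.
\begin{enumerate}
\item[(a)] $Y+Z$ has type $(t+\delta;\rho_{t,\delta}(y_1),\dots,\rho_{t,\delta}(y_m))$. This type is exact if that of $Y$ is.
\item[(b)] Each deterministic family that is balanced for $Y$ is balanced for $Y+Z$.
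\item[(c)] If $Y$ has exact type and delocalized outliers, then $Y+Z$ has delocalized outliers.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mc S[B]=\E[ZBZ]$ and $R(z)=(z-Y-Z)^{-1}$. Let $M(z)$ be the solution of the matrix Dyson equation $M=(z-Y-\mc S[M])^{-1}$. It is the Stieltjes transform of a matrix-valued probability measure, whose support we call $\Sigma$. We import two results.
\begin{itemize}
\item \cite[Theorem 2.1 and Corollary 2.3]{EKS} Fix deterministic unit vectors $a,b$ and a bounded matrix $B$. With probability $1-O(N^{-10})$, the spectrum of $Y+Z$ is within $o(1)$ of $\Sigma$, and
\[
|\ip{a,(R-M)b}|+\Big|\frac1N\tr B(R-M)\Big|\le N^{-1/3}
\]
simultaneously for all $z$ in a bounded set at a fixed positive distance from $\Sigma$. No lower bound on the variances is required.
\item \cite{Leh}; see also \cite{BBvH}. The set $\Sigma$ is the spectrum of $Y$ plus an operator-valued semicircular element with covariance $\mc S$, and
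\[
\max\Sigma\le\lambda_1(Y+P^{-1}+\mc S[P])\quad\text{for every positive definite }P.
\]
\end{itemize}

\emph{Step 1: the resolvent.} We have $\mc S[B]_{ii}=\sum_j\E|Z_{ij}|^2B_{jj}$, and the off-diagonal part of $\mc S[B]$ has norm at most $CN^{-1/2}\|B\|$. Hence $\|\mc S[f(Y)]-\delta\int f\,d\mu_t\|\to0$ for continuous $f$. Taking $P=(w-Y)^{-1}$ and optimizing over $w>y_1$, we get $\max\Sigma\le\rho_{t,\delta}(y_1)+o(1)$. Therefore
\begin{equation}\label{e:top}
\lambda_1(Y+Z)\le\rho_{t,\delta}(y_1)+o(1).
\end{equation}
Let $\tilde\omega(z)=z-\delta G_{t+\delta}(z)$, so that $G_t(\tilde\omega(z))=G_{t+\delta}(z)$. Then $M_0=(\tilde\omega(z)-Y)^{-1}$ solves the Dyson equation up to $o(1)$ in norm. For large $|z|$ the equation is a contraction on the unit ball, so $\|M-M_0\|\to0$ there. Apply Vitali's theorem to $\ip{a_N,(M-M_0)b_N}$ for arbitrary unit vectors $a_N,b_N$. It extends the convergence, locally uniformly, to $\mathbb C\setminus(-\infty,\rho_{t,\delta}(y_1)]$. The bound on traces now gives $\hat\mu_{Y+Z}\to\mu_{t+\delta}$, and it gives (b) for $f(y)=(z-y)^{-1}$. Part (b) follows by density.

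\emph{Step 2: exact types.} We use the usual finite-rank argument \cite{BGN}. Write $Y=Y_0+V\Theta V^*$, where the columns of $V$ are the eigenvectors with $y_i>\rr_t$ and $\Theta=\diag(\lambda_i(Y)-\rr_t)$. Then $Y_0V=\rr_tV$, and $Y_0$ has type $(t;\rr_t)$. By Step 1, $\lambda_1(Y_0+Z)\to\rr_{t+\delta}$. Moreover, the resolvent $R_0$ of $Y_0+Z$ satisfies, locally uniformly to the right of $\rr_{t+\delta}$,
\[
\frac{\det(z-Y-Z)}{\det(z-Y_0-Z)}=\det(1-\Theta V^*R_0V)\to\prod_i\frac{\tilde\omega(z)-y_i}{\tilde\omega(z)-\rr_t}.
\]
Hurwitz's theorem gives (a).

An eigenvector of $Y+Z$ with an outlying eigenvalue $z$ has the form $R_0(z)Vc$ with $c$ bounded. This vector is the sum of $Vc/(\tilde\omega(z)-\rr_t)$, a vector of length $o(1)$, and a vector with entries $O(N^{-1/3})$. Since $\|\cdot\|_\star\le2N^{1/4}\|\cdot\|_\infty$, we obtain (c).

\emph{Step 3: general types.} Capping the eigenvalues of $Y$ of index greater than $m$ at $\rr_t$ gives a smaller matrix of exact type. This proves the lower bounds on $\lambda_i(Y+Z)$. Capping all eigenvalues at $\lambda_i(Y)$ is a perturbation of rank less than $i$. Interlacing and \eqref{e:top} then give the upper bounds.
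\end{proof}

\section{The lower bound}\label{s:lower}

\begin{proof}[Proof of Proposition \ref{p:A}]
\emph{Reductions.} We may assume that $k=m$. Otherwise, replace the eigenvalues of $D$ with indices $k+1,\dots,k+\lceil N/\log N\rceil$ by $\rr$. By (E4), their eigenspace contains $m-k$ orthonormal vectors with $\|v\|_\star\to0$, and we give these the eigenvalue $\rr+\eta$. This moves $D$ by $\eta+o(1)$ in norm, and $I_d(x)$ is continuous in $d$.

For a Lipschitz path $y$ on $[0,1]$ with $y(t)>\rr_t$ for all $t$, define the action
\[
\mc A(y)=\frac\beta4\int_0^1\big(\dot y(t)-G_t(y(t))\big)^2dt.
\]
By Lemma \ref{l:path} and another small change of the $d_i$, it suffices to prove the following. Given such paths $y_1,\dots,y_m$ with $y_i(0)=d_i$, the top $m$ eigenvalues of $X$ are close to the $y_i(1)$ with probability at least $\exp(-N\sum\mc A(y_i)-o(N))$. The paths are allowed to cross.

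Fix $n$, let $\delta=1/n$ and $t_l=l\delta$, and set
\[
\Delta_{i,l}=y_i(t_{l+1})-y_i(t_l)-\delta G_{t_{l+1}}(y_i(t_{l+1})).
\]
By \eqref{e:sub}, $y_i(t_l)+\Delta_{i,l}=h_{t_l}(\omega_{t_{l+1}}(y_i(t_{l+1})))$. This point exceeds $\rr_{t_l}$, and $\rho_{t_l,\delta}$ maps it to $y_i(t_{l+1})$. Also, $\frac\beta{4\delta}\sum_l\Delta_{i,l}^2\to\mc A(y_i)$ as $n\to\infty$.

\emph{Splitting the entries.} Give each pair $a\le b$ of indices an independent uniform label in $\{0,\dots,n-1\}$. Let $E_l$ be the symmetric indicator matrix of label $l$, and let $J$ be the all-ones matrix. By the net argument behind (E1) and by Hoeffding's inequality, we can fix the labels so that $\|E_l-\delta J\|\le C\sqrt N$ and the family
\[
\mc B=\{\diag(E_l(a,\cdot)):l<n,\ a\le N\}
\]
is balanced for $D$. For all vectors $u,v$ we then have
\begin{equation}\label{e:mix}
\|(E_l-\delta J)\circ vv^*\|\le C\sqrt N\|v\|_\infty^2,\qquad|\ip{u,(E_l-\delta J)u}|\le C\sqrt N\|u\|^2.
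\end{equation}
Let $X^{(0)}=D$ and $X^{(l+1)}=X^{(l)}+E_l\circ H$, so that $X^{(n)}=X$.

\emph{The tilt.} We define a law $\mathbb Q$ one step at a time. Given $X^{(l)}$, take orthonormal eigenvectors $v_1,\dots,v_m$ for its top $m$ eigenvalues, labelled in the same order as the $y_i(t_l)$. Put
\[
A=\sum_i\Delta_{i,l}\hat v_i\hat v_i^*,\qquad\tau=\sqrt NA/\delta.
\]
Sample the entries $W_{ab}$, $a<b$, with label $l$ independently, from their laws tilted by $\exp(\beta\operatorname{Re}(\bar\tau_{ab}W_{ab}))$. Diagonal entries are not tilted. By \eqref{e:hat}, we always have
\[
|\tau_{ab}|\le C\max_i\|v_i\|_\star^2\le C,\qquad\sum_{a,b}|\tau_{ab}|^2\le CN.
\]
By Taylor expansion, a tilted entry has mean $\tau_{ab}+O(|\tau_{ab}|^2)$, variance $1+O(|\tau_{ab}|)$, and relative entropy $\frac\beta2|\tau_{ab}|^2+O(|\tau_{ab}|^3)$. The tilted entries remain uniformly sub-Gaussian.

We claim that, in $\mathbb Q$-probability, $X^{(l)}$ has exact type given by $t_l$ and the points $y_i(t_l)$, its outliers are delocalized, and $\mc B$ is balanced for it. This is true for $l=0$. If it is true for $l$, then $\max|\tau_{ab}|\to0$. By \eqref{e:hat} and \eqref{e:mix}, the conditional mean of $E_l\circ H$ equals
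\[
\delta^{-1}E_l\circ A+o(1)=\sum_i\Delta_{i,l}v_iv_i^*+o(1)
\]
in operator norm. Let $Y$ be $X^{(l)}$ plus this mean, and let $Z$ be the centered part of $E_l\circ H$. Then $Y$ has delocalized outliers at the points $y_i(t_l)+\Delta_{i,l}$, and $N\E|Z_{ab}|^2=(1+o(1))E_l(a,b)$ for $a\ne b$. Lemma \ref{l:step} proves the claim for $l+1$.

\emph{The cost.} The conditional relative entropy of step $l$ is always at most $CN$. In probability, it equals
\[
\frac{\beta N}{4\delta^2}\sum_{a,b}E_l(a,b)|A_{ab}|^2+o(N)=\frac{\beta N}{4\delta}\sum_i\Delta_{i,l}^2+o(N).
\]
Here we applied \eqref{e:mix} to the vectors $u=\hat v_i\circ\overline{\hat v_j}$, whose length is $o(N^{-1/4})$. By the chain rule, the total relative entropy satisfies $\mathrm{Ent}(\mathbb Q|\P)/N\to\frac\beta{4\delta}\sum_{i,l}\Delta_{i,l}^2$. Our event $\mc E$ has $\mathbb Q(\mc E)\to1$, and
\[
\log\P(\mc E)\ge-\frac{\mathrm{Ent}(\mathbb Q|\P)+\log2}{\mathbb Q(\mc E)}.
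\]
We conclude by letting $N\to\infty$ and then $n\to\infty$.
\end{proof}

\section{The upper bounds}\label{s:upper}

Throughout this section, $\Gamma$ denotes a GOE or GUE matrix normalized like $H$.

\subsection{Proof of Proposition \ref{p:B}.}
Let $Y$ have type $(t;y_1,\dots,y_m)$. Consider the Euclidean distance between $(\lambda_i(Y+\sqrt\delta\,\Gamma))_{i\le m}$ and $(\rho_{t,\delta}(y_i))_{i\le m}$. By Lemma \ref{l:step}(a), it tends to zero in probability. By the Hoffman--Wielandt inequality, it is a $\sqrt\delta$-Lipschitz function of $\Gamma$ for the Hilbert--Schmidt norm. The density of $\Gamma$ is proportional to $e^{-\beta N\tr\Gamma^2/4}$. By Gaussian concentration, the distance therefore exceeds $r$ with probability at most $\exp(-\beta Nr^2/(4\delta)+o(N))$.

Let $\delta=1/n$ and $t_l=l\delta$. Write $X=X^{(n)}$, where $X^{(0)}=D$ and $X^{(l)}=X^{(l-1)}+\sqrt\delta\,\Gamma_l$ with independent $\Gamma_l$. By (E1) and (E2), we may restrict to the event that each $X^{(l)}$ has bounded norm and has empirical measure in a slowly shrinking neighborhood of $\mu_{t_l}$. We apply the previous bound conditionally at each step. For every array $(y_i^l)$ with $y_i^0=d_i$, this gives
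\[
\lim_{\eps\downarrow0}\limsup_{N\to\infty}\frac1N\log\P\Big(\max_{i\le m,\,l\le n}|\lambda_i(X^{(l)})-y_i^l|<\eps\Big)\le-\sum_{i\le m}\frac\beta{4\delta}\sum_{l=1}^n\big(y_i^l-\rho_{t_{l-1},\delta}(y_i^{l-1})\big)^2.
\]
The left side is $-\infty$ unless $y_i^l\ge\rr_{t_l}$ for all $i$ and $l$. By Lemma \ref{l:disc}, the right side is at most $-\sum_iI_{d_i}(y_i^n)+O(\delta)$, uniformly in the intermediate values. We take $y_i^n=x_i$, cover the compact set of intermediate values by finitely many small balls, and let $n\to\infty$.\qed

\subsection{A comparison lemma.}

\begin{lem}\label{l:lind}
Let $\mc U$ be a nonempty subset of the unit ball with $\sup_{u\in\mc U}\|u\|_\infty=o(N^{-1/4})$. Let $\phi$ be a bounded real function on $\mc U$, and set
\[
f(H)=\sup_{u\in\mc U}\{\ip{u,Hu}+\phi(u)\}.
\]
Let $S$ be a half-line and $S^\eps$ its $\eps$-neighborhood. For all $\eps,L>0$, uniformly in $\phi$,
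\[
\P(f(H)\in S)\le e^{o(N)}\big(\P(f(\Gamma)\in S^\eps)+e^{-LN}\big).
\]
\end{lem}

\begin{proof}
Choose $K$ by (E1) for both $H$ and $\Gamma$. Divide the ball into $e^{CN}$ cells of small diameter. In each cell that meets $\mc U$, keep one point of $\mc U$ at which $\phi$ is almost maximal on that cell. For a constant $\theta$, define
\[
\tilde f(H)=\frac1{\theta N}\log\sum_u\exp\big(\theta N(\ip{u,Hu}+\phi(u))\big),
\]
where the sum is over the points kept. If the cells are small and $\theta$ is large, then $|f-\tilde f|<\eps/3$ on $\{\|H\|\le K\}$. Let $\kappa\le0$ be a smooth function equal to $0$ on $S^{\eps/3}$ and to $-L$ outside $S^{2\eps/3}$, and let $F=N\kappa(\tilde f)$. It suffices to show that $\log\E e^{F(H)}-\log\E e^{F(\Gamma)}=o(N)$.

Let $\eps_N=\sqrt N\sup_{\mc U}\|u\|_\infty^2$, which tends to zero. Let $q_{ij}$ be the average of $|u_iu_j|^2$ under the Gibbs weights in $\tilde f$, so that $\sum q_{ij}\le1$. The derivative of $N\ip{u,Hu}$ in the entry $W_{ij}$ is at most $2\sqrt N|u_iu_j|\le2\eps_N$. The derivatives of $N\tilde f$ are constant multiples of the Gibbs cumulants of this quantity. This has two consequences. First, by H\"older's inequality, the third derivatives of $e^F$ in $W_{ij}$ are at most $C\eps_NNq_{ij}e^F$. Second, changing $W_{ij}$ by $y$ changes $q_{ij}e^F$ by a factor of at most $e^{C\eps_N|y|}$.

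Under $\E_t$, let each entry independently be Gaussian with probability $t$ and have its original law otherwise. The derivative $\frac d{dt}\E_te^F$ is the sum, over $i\le j$, of the effect of exchanging the two laws of $W_{ij}$. Expand in this entry around zero. The terms of order at most two cancel. By the two bounds above and sub-Gaussianity, the remainder is at most $C\eps_NN\,\E_t[q_{ij}e^F]$. Summing gives $|\frac d{dt}\log\E_te^F|\le C\eps_NN$.
\end{proof}

\subsection{Proof of Proposition \ref{p:C}.}
For Gaussian entries, the result follows from Proposition \ref{p:B} and (E1). We reduce the general case to this one.

Divide the eigenvalues of $D$ of index greater than $k$ into consecutive blocks, of sizes between $N/\log N$ and $3N/\log N$. Lower each eigenvalue to the minimum of its block. The resulting matrix is at most $D$, and it satisfies Assumption \ref{a:D} with the same limits and the same outlying eigenvectors. We may therefore replace $D$ by it.

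Let $O$ be Haar distributed on the group of orthogonal (or unitary) matrices that fix $v_1,\dots,v_k$ and preserve the span of each block. These matrices commute with $D$. There are at most $\log N$ blocks, so (E4) and delocalization give
\[
\alpha_N:=\sup_{\|u\|=1}\E\|Ou\|_\star\to0.
\]
Let $\mc U=\{u:\|u\|\le1,\ \|u\|_\infty\le\sqrt{\alpha_N}\,N^{-1/4}\}$. By \eqref{e:hat} and Markov's inequality, $\E\dist(Ou,\mc U)\le\alpha_N+\sqrt{\alpha_N}$ for every unit $u$. For each fixed $N$, the uniform law of large numbers then provides elements $O_1,\dots,O_p$ of the group with
\begin{equation}\label{e:avg}
\sup_{\|u\|=1}\frac1p\sum_j\dist(O_ju,\mc U)\le3\sqrt{\alpha_N}.
\end{equation}

Take $\phi(u)=\ip{u,(D-x)u}$ in Lemma \ref{l:lind}. The event $\lambda_1(X)\le x$ implies $f(H)\le0$. By the lemma and (E1), it remains to bound the Gaussian measure of the compact convex set
\[
\mc K=\{A:\|A\|\le K,\ f(A)\le\eps\}.
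\]
The law of $\Gamma$ is log-concave and invariant under conjugation. Hence the Minkowski average $\bar{\mc K}=\frac1p\sum_jO_j^*\mc KO_j$ satisfies $\P(\Gamma\in\bar{\mc K})\ge\P(\Gamma\in\mc K)$. If $A=\frac1p\sum_j O_j^*A_jO_j$ with $A_j\in\mc K$, then for every unit $u$, \eqref{e:avg} gives
\[
\ip{u,(D+A-x)u}=\frac1p\sum_j\ip{O_ju,(D+A_j-x)O_ju}\le\eps+C\sqrt{\alpha_N}.
\]
Thus $\P(\Gamma\in\mc K)\le\P(\lambda_1(D+\Gamma)\le x+2\eps)$ for large $N$. We apply the Gaussian case and let $\eps\downarrow0$, using the right continuity of $I_d^-$.\qed

\subsection{Proof of Propositions \ref{p:D} and \ref{p:rad}.}
The first proof is the spherical-integral argument of \cite{GH20,McK}. We may assume that $x>\rho(d_1)$. Let $\gamma=\gamma(d_1,x)$ and $s=x-\gamma$, so that $s\ge x-\omega(x)=G_1(x)$. Set
\[
\mc Z=\E_e\,e^{\beta Ns\ip{e,Xe}/2}.
\]
By (E1)--(E3), on $\{\lambda_1(X)\ge x\}$ and outside a negligible event,
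\[
\frac2{\beta N}\log\mc Z\ge sx-U_1(x)-1-\log s-o(1).
\]
The SSG Hypothesis gives $\E e^{\beta Ns\ip{e,He}/2}\le e^{\beta Ns^2/4}$ for each unit vector $e$. Since $\gamma\ge d_1$, (E3) yields
\begin{equation}\label{e:ann}
\frac2{\beta N}\log\E\mc Z\le\frac{s^2}2+s\gamma-U(\gamma)-1-\log s+o(1).
\end{equation}
Markov's inequality and \eqref{e:I} prove Proposition \ref{p:D}.

In Proposition \ref{p:rad} we have $\gamma=d_1$ and $s>G(d_1)$, and it suffices to improve \eqref{e:ann} by a positive constant. Choose $T$ of size $\lceil\sqrt N\rceil$ with $\|(v_1)_T\|$ bounded below, and let $\Pi$ be the projection onto these coordinates. Since $d_1>d_2$, a unit vector that almost maximizes $\ip{u,Du}$ is close to $\pm v_1$. Hence $\limsup\lambda_1(D-\Pi)<d_1$. We split the sphere into two parts.
\begin{itemize}
\item If $\|e_T\|^2\le\eta$, then $\ip{e,De}\le\ip{e,(D-\Pi)e}+\eta$. The limit in (E3) is strictly increasing in $y$ near $d_1$, because $s>G(d_1)$. So this part gains a positive constant when $\eta$ is small.
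\item If $\|e_T\|^2>\eta$, consider the at most $N$ independent signs indexed by $T\times T$. Their Laplace transforms are evaluated at points whose squares sum to at least $s^2\eta^2N/2$. The function $q\mapsto q/2-\log\cosh\sqrt q$ is convex, increasing, and positive for $q>0$. By Jensen's inequality, this part also gains a positive constant.\qed
\end{itemize}

\section{Diagonal deformations}\label{s:diag}

In this section we assume the Regular Hypothesis, and we take $D$ diagonal with nonincreasing entries.

\subsection{Two tools.}
Let $A$ be a symmetric $q\times q$ matrix with $A<x$, let $B$ have $q$ columns, and let $D'$ be diagonal. Define
\[
\tilde D=D'+B(x-A)^{-1}B^T,\qquad Y(w)=A+B^T(w-D')^{-1}B.
\]
We call $\tilde D$ the \emph{effective deformation at level $x$}. Inertia is additive under Schur complements. So for symmetric $H'$, $w>\lambda_1(D')$ and $i\le q$,
\begin{align}
\operatorname{sgn}\Big(\lambda_1\begin{pmatrix}A&B^T\\B&D'+H'\end{pmatrix}-x\Big)&=\operatorname{sgn}\big(\lambda_1(\tilde D+H')-x\big),\label{e:s1}\\
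\operatorname{sgn}\big(\lambda_i(\tilde D)-w\big)&=\operatorname{sgn}\big(\lambda_i(Y(w))-x\big).\label{e:s2}
\end{align}

Below, $D'$ is always a minor of $D$ of size $N-o(N)$ that avoids the first $k$ indices, and $B$ and $(x-A)^{-1}$ have bounded norms. Along subsequences, $\tilde D$ then satisfies Assumption \ref{a:D} with at most $q$ outliers. An eigenvector of $\tilde D$ with an outlying eigenvalue $y$ has the form $(y-D')^{-1}Bc$ with $c$ bounded. Hence the outliers are delocalized whenever the entries of $B$ are at most $\log N/\sqrt N$.

The second tool is a form of the G\"artner--Ellis lower bound.

\begin{lem}\label{l:cone}
Let $\mc C$ be a finite product of cones of positive semidefinite matrices, with identity $\mathbf1$. Suppose that $\Psi(\Theta)=\lim\frac1N\log\E e^{N\ip{\Theta,Y_N}}$ exists and is finite and differentiable in a neighborhood of $\mc C$. Then, for all $M$ and $\eps>0$,
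\[
\liminf_{N\to\infty}\frac1N\log\P(Y_N\ge M-2\eps\mathbf1)\ge-\sup_{\Theta\in\mc C}\{\ip{\Theta,M}-\Psi(\Theta)\}.
\]
\end{lem}

\begin{proof}
We may assume that the supremum is finite. Then $\ip{\Theta,M-\eps\mathbf1}-\Psi(\Theta)$ has a maximizer $\Theta_*$ on $\mc C$. Let $M_*=\nabla\Psi(\Theta_*)$. The cone is self-dual, so the optimality conditions say that $M_*-M+\eps\mathbf1$ lies in $\mc C$ and is orthogonal to $\Theta_*$. Under the tilt by $\Theta_*$, differentiability gives $Y_N\to M_*$ in probability. The cost of this tilt is $\ip{\Theta_*,M_*}-\Psi(\Theta_*)=\ip{\Theta_*,M-\eps\mathbf1}-\Psi(\Theta_*)$, which is at most the supremum.
\end{proof}

\subsection{The right tail.}

\begin{prop}\label{p:right}
For $x>\rho(d_1)$ and $\eps>0$,
\[
\liminf_{N\to\infty}\frac1N\log\P(\lambda_1(X)>x-\eps)\ge-\mc I^+(x),\qquad
\limsup_{N\to\infty}\frac1N\log\P(\lambda_1(X)\ge x)\le-\mc I^+(x-).
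\]
\end{prop}

Let $T\supset\{1,\dots,k+1\}$ have size $o(N)$, and let $z$ be a unit vector supported on $T$. Put $a=\ip{z,Xz}$ and $b=(Hz)_{T^c}$, and let $D',H'$ be the minors on $T^c$. Then $a$, the $b_j$ and $H'$ are independent, and each $\sqrt Nb_j$ has the law of $\xi_z=\sum z_i\chi_i$. Let $b^L$ be $b$ with its coordinates clipped to $[-L/\sqrt N,L/\sqrt N]$, and let
\[
Y^L(w)=a+\ip{b^L,(w-D')^{-1}b^L}.
\]
By independence,
\begin{align}
\frac1N\log\E e^{sNY^L(w)/2}={}&\frac s2\ip{z,Dz}+\frac{s^2}2\sum_{i<j}z_i^2z_j^2\,\psi(s\sqrt Nz_iz_j)+\frac{s^2}4\sum_iz_i^4\,\psi\big(s\sqrt{N/2}\,z_i^2\big)\notag\\
&+\frac1N\sum_{j\notin T}\log\E\exp\Big(\frac{s(\xi_z^2\wedge L^2)}{2(w-D_{jj})}\Big).\label{e:lap}
\end{align}

\begin{proof}[Proof of the lower bound]
Fix $w>\rr$ and a profile $p$ for which $S=\sup_{s\ge0}\{sx/2-\Psi^+_{p,w}(s)\}$ is finite. Let the first coordinates of $z$ be the $\zeta_i$, padded with zeros so that there are more than $k$ of them. For each atom $t$ of $\pi$, append $\lfloor\pi(\{t\})\sqrt N/t^2\rfloor$ coordinates equal to $tN^{-1/4}$. Normalize $z$, and let $T$ be the set of these $O(\sqrt N)$ indices.

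By the central limit theorem, $\xi_z\to\xi_p$ in law. So for every real $s$, \eqref{e:lap} converges to the differentiable function $\Psi^L(s)$ obtained from $\Psi^+_{p,w}$ by replacing $\xi_p^2$ with $\xi_p^2\wedge L^2$.

As $L\to\infty$, the concave functions $s(x-\eps)/2-\Psi^L(s)$ decrease on $[0,\infty)$ to a function bounded by $S-s\eps/2$. They vanish at zero and are eventually negative at any fixed $s_0>2S/\eps$, so their suprema are eventually attained in $[0,s_0]$. By compactness, these suprema are at most $S+\eps$ for large $L$. By Lemma \ref{l:cone} and (E1), for a suitable $C$ the event
\[
\{Y^L(w)\ge x-2\eps,\ |a|+\|b\|\le C\}
\]
has probability at least $e^{-N(S+\eps)-o(N)}$.

Condition on $a$ and $b$ in this event. If $a\ge x-4\eps$, then $\lambda_1(X)\ge x-4\eps$. Otherwise, delete the $o(N)$ indices with $|b_j|>\log N/\sqrt N$. Their contribution to $Y^L(w)$ is $o(1)$, so on the remaining indices the unclipped quantity $Y(w)$ is at least $x-3\eps$. By \eqref{e:s2}, the effective deformation at level $x-3\eps$ has a delocalized outlier which is at least $w$. By Proposition \ref{p:A} and \eqref{e:s1}, we have $\lambda_1(X)\ge x-3\eps$ with conditional probability at least $e^{-NI_w^+(x)-o(N)}$. We conclude by optimizing over $p$ and $w$, since $\eps$ is arbitrarily small.
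\end{proof}

\begin{proof}[Proof of the upper bound]
Choose $K$ by (E1) so that $\P(\|H\|>K)\le e^{-NI_\rr^+(x)}$. This is negligible, since $\mc I^+\le I^+_\rr$ by Lemma \ref{l:mono}. Let $\mc E_x(T,z,M)$ be the event that $\|H\|\le K$ and $\ip{u,Xu}\ge x$ for some unit vector
\[
u=rz+y,\qquad r\ge0,\quad y_T=0,\quad\|y\|_\infty\le M/\sqrt N.
\]
We first show that, for fixed $M$, small $\eps>0$ and $|T|=o(N)$,
\begin{equation}\label{e:claim}
\limsup_{N\to\infty}\frac1N\log\P(\mc E_x(T,z,M))\le-\mc I^+(x-4\eps)+2\eps.
\end{equation}

\emph{Step 1: replacing $H'$ by a Gaussian matrix.} Let $L=2MK^2/\eps$. On $\mc E_x$ we have $2|\ip{y,b-b^L}|\le2M\|b\|^2/L\le\eps$. Condition on $a$ and $b$, which we may assume bounded. Apply Lemma \ref{l:lind} to the supremum over $y$, with
\[
\phi(y)=r^2a+2r\ip{b^L,y}+\ip{y,D'y},\qquad r=\sqrt{1-\|y\|^2}.
\]
Up to negligible errors, the conditional probability of $\mc E_x$ is at most the probability that
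\[
\lambda_1\begin{pmatrix}a&(b^L)^T\\b^L&D'+\Gamma\end{pmatrix}\ge x',\qquad x'=x-2\eps.
\]
If $a<x'-\eps$, let $\tilde d$ be the maximum of $\rr$ and the top eigenvalue of the effective deformation at level $x'$. Otherwise let $\tilde d=\infty$, with $I^+_\infty=0$. By \eqref{e:s1} and Proposition \ref{p:D}, the conditional probability is at most $\exp(-NI^+_{\tilde d}(x')+o(N))$. By \eqref{e:s2}, $\tilde d\ge w>\rr$ implies $Y^L(w)\ge x-3\eps$.

Take a grid $\rr=w_0<\dots<w_J$ along which $I^+_{w_j}(x')$ decreases to zero in steps of at most $\eps$. Summing over the cell that contains $\tilde d$, we see that \eqref{e:claim} follows from
\begin{equation}\label{e:cheb}
\limsup_{N\to\infty}\frac1N\log\P(Y^L(w)\ge x-3\eps)\le-\min\{K^+(x-4\eps,w),I^+_\rr(x)\}+\eps\qquad(w>\rr).
\end{equation}

\emph{Step 2: proof of \eqref{e:cheb}.} Let $s_0=2I_\rr^+(x)/\eps$, fix a small $\eta$, and let $T_0=\{1,\dots,k\}\cup\{i:|z_i|>\eta\}$. Define an $N$-dependent profile $p$ as follows. The sequence $\zeta$ lists the coordinates of $z$ in $T_0$ in order, and
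\[
\pi=\sum_{i\in T\setminus T_0}z_i^2\,\delta_{N^{1/4}z_i}.
\]
We compare \eqref{e:lap} with $\Psi_{p,w}^+(s)$, uniformly for $s\in[0,s_0]$.
\begin{itemize}
\item We have $\ip{z,Dz}\le d_p+o(1)$.
\item The pairs inside $T\setminus T_0$ give exactly the $\pi\otimes\pi$ integral, apart from diagonal terms of total size $O(\eta^2)$.
\item There are $o(N)$ pairs that meet $T_0$. For any fixed $R$, those for which the argument of $\psi$ lies in $[-R,R]$ contribute $o(1)$. So for all pairs meeting $T_0$, we may replace $\psi$ by its limits at $\pm\infty$ at a cost $o(1)$.
\item By the Berry--Esseen theorem in Wasserstein distance, the laws of $\xi_z$ and $\xi_p$ are within $C\eta$. The exponential in the last term of \eqref{e:lap} is a Lipschitz function of $\xi_z$, with a constant independent of $\eta$. Removing the clipping afterwards only increases this term.
\end{itemize}
For small $\eta$ and large $N$, \eqref{e:lap} is therefore at most $\Psi^+_{p,w}(s)+\eps$ on $[0,s_0]$. By Markov's inequality,
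\[
\frac1N\log\P(Y^L(w)\ge x-3\eps)\le\eps-\sup_{0\le s\le s_0}\Big\{\varphi(s)+\frac{s\eps}2\Big\},\qquad\varphi(s)=\frac{s(x-4\eps)}2-\Psi_{p,w}^+(s).
\]
The function $\varphi$ is concave and vanishes at zero. If $\varphi(s_0)\ge0$, the supremum is at least $s_0\eps/2=I^+_\rr(x)$. Otherwise it is at least $\sup_{s\ge0}\varphi(s)\ge K^+(x-4\eps,w)$. This proves \eqref{e:cheb}, and hence \eqref{e:claim}.

\emph{Step 3: the union bound.} By a diagonal argument, for each $M$ there is $\eta(M)>0$ such that \eqref{e:claim} holds, with $3\eps$ in place of $2\eps$, uniformly over $|T|\le\eta(M)N$ and over $z$. We decrease $\eta(M)$ so that there are at most $e^{\eps N}$ pairs $(T,z)$ with $z$ in a fixed $\eps$-net of the sphere of $\R^T$. Define $M_0=1$, and choose $M_{j+1}>M_j$ with $2M_{j+1}^{-2}\le\eta(2M_j)$.

Suppose that $\|H\|\le K$ and that $\lambda_1(X)\ge x+C\eps$, with unit eigenvector $v$. For some $j\le\eps^{-2}$, the coordinates with $M_j<\sqrt N|v_i|\le M_{j+1}$ have Euclidean norm at most $\eps$. Erase them, and let
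\[
T=\{1,\dots,k+1\}\cup\{i:\sqrt N|v_i|>M_{j+1}\}.
\]
Round the direction of the part on $T$ to the net, and normalize. This moves $v$ by $O(\eps)$. So if $C$ is large, depending only on $K$ and $\sup_N\|D_N\|$, then one of the events $\mc E_x(T,z,2M_j)$ occurs. Hence
\[
\limsup_{N\to\infty}\frac1N\log\P(\lambda_1(X)\ge x+C\eps)\le-\mc I^+(x-4\eps)+4\eps.
\]
We replace $x$ by $x-C\eps$, for which the same $K$ works, and let $\eps\downarrow0$.
\end{proof}

\subsection{The left tail.}

\begin{prop}\label{p:left}
Let $k\ge1$. For $x>\rr_1$ and $\eps>0$,
\[
\liminf_{N\to\infty}\frac1N\log\P(\lambda_1(X)<x+\eps)\ge-\mc I^-(x).
\]
For $x\ge\rr_1$,
\[
\limsup_{N\to\infty}\frac1N\log\P(\lambda_1(X)\le x)\le-\mc I^-(x+).
\]
\end{prop}

\begin{proof}
Let $A$ be the top left $k\times k$ block of $X$, and let $B$ be the block below it. The rows of $\sqrt NB$ are independent copies of $\chi$. Call a row \emph{long} if its length exceeds $\log N$, and form $Y(w)$ using only the rows that are not long. By independence and dominated convergence,
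\begin{equation}\label{e:lap2}
\frac1N\log\E\exp\Big(-\frac N2\sum_i\tr\Theta_iY(w_i)\Big)\to\Psi^-_{\mathbf w}(\Theta)
\end{equation}
in a neighborhood of the cone $\{\Theta_i\ge0\}$, and the limit is differentiable there. The same holds conditionally on the absence of long rows, an event whose probability tends to one.

\emph{Lower bound.} Fix $\mathbf w$ and $M$ with $\lambda_i(M_i)\le x$ for all $i$ and $L_{\mathbf w}(M)<\infty$. Consider the event that no row is long, $\|B\|\le K$, and $Y(w_i)\le M_i+\eps$ for all $i$. By (E1) and Lemma \ref{l:cone}, applied to the tuple $(-Y(w_i)/2)_i$, it has probability at least $e^{-NL_{\mathbf w}(M)-o(N)}$ for large $K$.

On this event $A\le Y(w_1)\le x+\eps$. By \eqref{e:s2}, the effective deformation at level $x+2\eps$ satisfies $\lambda_i(\tilde D)\le w_i$, and its outliers are delocalized. By Proposition \ref{p:A} and \eqref{e:s1}, we have $\lambda_1(X)\le x+2\eps$ with conditional probability at least $\exp(-N\sum_iI^-_{w_i}(x)-o(N))$. We optimize over $\mathbf w$ and $M$.

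\emph{Upper bound.} Suppose that $\|H\|\le K$ and $\lambda_1(X)\le x$. Then $A\le x$, and there are $o(N)$ long rows. Deleting the corresponding rows and columns of $X$ does not increase $\lambda_1$. Let $\tilde d_1,\dots,\tilde d_k$ be the top eigenvalues of the resulting effective deformation at level $x'=x+\eps$; they are bounded. By \eqref{e:s1} and Proposition \ref{p:C}, the probability of our event given $A$ and $B$ is at most
\[
\exp\Big(-N\sum_iI^-_{\tilde d_i\vee\rr}(x')+o(N)\Big).
\]
Round each $\tilde d_i$ up to a point $w_i$ of a finite grid in $(\rr,\infty)$, fine enough that the sum changes by at most $\eps$. By \eqref{e:s2}, $\lambda_i(Y(w_i))\le x'$ for all $i$.

For each $\mathbf w$ in the grid, the tuple $(Y(w_i))_i$ lies in a fixed compact set. We can therefore cover its possible values by finitely many sets $\{Y(w_i)\le M_i\text{ for all }i\}$ with $\lambda_i(M_i)\le x+2\eps$. By \eqref{e:lap2} and Markov's inequality, each such set has exponential rate at least $L_{\mathbf w}(M)$. The total rate is thus at least $\mc I^-(x+2\eps)-\eps$. We let $K\to\infty$ and then $\eps\downarrow0$.
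\end{proof}

\subsection{Proof of Theorem \ref{t:diag}.}
Let $x<\rr_1$. Capping the entries of $D$ at $\rr$ decreases $X$ and removes the outliers. So Proposition \ref{p:C} shows that $\P(\lambda_1(X)\le x)$ is superexponentially small. By Lemma \ref{l:mono}, $\mc I$ is lower semicontinuous, monotone on each side of $\rho(d_1)$, and zero only there. Propositions \ref{p:right} and \ref{p:left} now give the upper bound for all closed sets.

For the lower bound at $x>\rho(d_1)$, write
\[
\P(|\lambda_1-x|<\eps)=\P(\lambda_1>x-\eps)-\P(\lambda_1\ge x+\eps).
\]
The first term has rate at most $\mc I(x)$. The second has rate at least $\mc I^+(x+\eps/2)$, which is strictly larger by Lemma \ref{l:mono}. The same subtraction works for $\rr_1\le x<\rho(d_1)$ when $\mc I(x)<\infty$. At $x=\rho(d_1)$ we use Lemma \ref{l:step}(a). Goodness follows from (E1).\qed

\section{Properties of the rate functions}\label{s:rate}

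The first two lemmas identify $I_d(x)$ as the least cost of a path from $d$ to $x$. In both, $\gamma=\gamma(d,x)$.

\begin{lem}\label{l:path}
Let $d>\rr$, $x\ge\rr_1$ and $\eta>0$. There is a Lipschitz path $y$ with $y(t)>\rr_t$ on $[0,1]$, with endpoints within $\eta$ of $d$ and $x$, and with $\mc A(y)\le I_d(x)+\eta$.
\end{lem}

\begin{proof}
If $\gamma=d$, let $t_*=0$. Otherwise $h(\gamma)=x$ and $h'(\gamma)\le0$, and we let $t_*=-1/G'(\gamma)\le1$, so that $c_{t_*}=\gamma$. Define
\[
y^*(t)=\begin{cases}\rho_t(d),&t\le t_*,\\ \gamma+t(x-\gamma),&t\ge t_*.\end{cases}
\]
The two pieces agree at $t_*$. Comparing values at $t=0$ and $t=1$, we see that the straight piece lies on or above the line $t\mapsto h_t(\gamma\wedge\omega(x))$. Hence $y^*(t)\ge\rr_t$ throughout. We take $y=y^*+\eta'$ and let $\eta'\downarrow0$.

On $[0,t_*]$, the function $\rho_t(d)=\min_{w\ge d}h_t(w)$ has derivative $G(d\vee c_t)=G_t(y^*(t))\le G(d)$ almost everywhere. By dominated convergence, the action of $y$ on this interval tends to zero.

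Differentiating \eqref{e:sub} in $t$ gives $\partial_tU_t=-G_t^2/2$. Therefore
\[
\tfrac12\big(\dot y-G_t(y)\big)^2=\tfrac12\dot y^2-\tfrac d{dt}U_t(y(t)).
\]
So the action on $[t_*,1]$ tends to
\[
\frac\beta2\Big[\frac{(1-t_*)(x-\gamma)^2}2-U_1(x)+U_{t_*}(y^*(t_*))\Big].
\]
By \eqref{e:sub}, $U_{t_*}(y^*(t_*))=U(\gamma)+t_*(x-\gamma)^2/2$. By \eqref{e:I}, the limit is $I_d(x)$.
\end{proof}

\begin{lem}\label{l:disc}
Let $\delta=1/n$ and $t_l=l\delta$. If $y^0=d$, $y^n=x$ and $y^l\ge\rr_{t_l}$ for all $l$, then
\[
\frac\beta{4\delta}\sum_{l=1}^n\big(y^l-\rho_{t_{l-1},\delta}(y^{l-1})\big)^2\ge I_d(x)-\frac{\beta\delta}4(\omega(x)-\gamma)^2.
\]
\end{lem}

\begin{proof}
Let $w_l=\omega_{t_l}(y^l)$ and $\tilde w_l=w_{l-1}\vee c_{t_l}$. By \eqref{e:rho}, the $l$th square is
\[
S_l=\big(h_{t_l}(w_l)-h_{t_l}(\tilde w_l)\big)^2.
\]
Let $\kappa=\gamma\wedge\omega(x)$. Replacing every $w_l$ by $w_l\vee\kappa$ does not increase any $S_l$, because $h_{t_l}$ is increasing on $[c_{t_l},\infty)$. After this replacement, $w_0=\gamma$ and $w_n=\omega(x)$. Define
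\[
\Phi_t(w)=\frac{(w-\gamma)^2}{2t}+G(w)(w-\gamma)-U(w)+U(\gamma).
\]
We need two inequalities.

First, $\Phi_{t_l}(\tilde w_l)\le\Phi_{t_l}(w_{l-1})$. Indeed, if the two points differ, then $\kappa\le w_{l-1}<c_{t_l}\le\omega(x)$, so $\kappa=\gamma$. On $[\gamma,c_t]$ we have $\Phi_t'(w)=(w-\gamma)h_t'(w)/t\le0$.

Second, let $w,w'\ge c_t$, and put $y=h_t(w)$, $y'=h_t(w')$ and $g'=G(w')=U_t'(y')$. By \eqref{e:sub},
\begin{align*}
\Phi_t(w)&=\frac{(y-\gamma)^2}{2t}-U_t(y)+U(\gamma),\\
\Phi_{t+\delta}(w')&=\frac{(y'+\delta g'-\gamma)^2}{2(t+\delta)}-U_t(y')-\frac{\delta g'^2}2+U(\gamma).
\end{align*}
Now use $\frac{(a+b)^2}{t+\delta}\le\frac{a^2}t+\frac{b^2}\delta$ with $a=y-\gamma$ and $b=y'-y+\delta g'$, and then the concavity of $U_t$. This gives
\[
\Phi_{t+\delta}(w')-\Phi_t(w)\le\frac{(y'-y)^2}{2\delta}+g'(y'-y)-U_t(y')+U_t(y)\le\frac{(y'-y)^2}{2\delta}.
\]

Together, the two inequalities show that $\Phi_{t_l+\delta}(w_l)\le\Phi_{t_l}(w_{l-1})+S_l/(2\delta)$. Since $\Phi_{t_1}(\gamma)=0$, summing gives
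\[
\frac1{2\delta}\sum_lS_l\ge\Phi_{1+\delta}(\omega(x))\ge\Phi_1(\omega(x))-\frac\delta2(\omega(x)-\gamma)^2.
\]
By \eqref{e:I}, $\Phi_1(\omega(x))=\frac2\beta I_d(x)$.
\end{proof}

\begin{lem}\label{l:mono}
The function $\mc I^+$ is nondecreasing and at most $I_\rr^+$. It is positive and strictly increasing on $(\rho(d_1),\infty)$. The function $\mc I^-$ is nonincreasing. It is positive on $(\rr_1,\rho(d_1))$, and strictly decreasing there wherever it is finite.
\end{lem}

\begin{proof}
Weak monotonicity is clear from the definitions. By Jensen's inequality, $\Psi^+_{p,w}(s)\ge s\rr/2$. For a profile with $\zeta=0$, we have $\Psi^+_{p,w}(s)=\infty$ when $s>w-\rr$. Hence $K^+(x,w)\to0$ as $w\downarrow\rr$, and $\mc I^+\le I_\rr^+$.

Let $x>\rho(d_1)$, and choose $w'\in(d_1\vee c_1,\omega(x))$. Then $d_1+G(w')<x$. If $w\le w'$, then $I_w^+(x)\ge I^+_{w'}(x)>0$. If $w>w'$, then for small $s$,
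\[
\Psi_{p,w}^+(s)\le\frac s2(d_1+G(w'))+Cs^2
\]
uniformly in $p$, because the $\xi_p$ have variance one and are uniformly sub-Gaussian. So $K^+(x,w)$ is bounded below by a positive constant, and $\mc I^+(x)>0$.

For fixed $p$ and $w$, the function $\sup_{s\ge0}\{sx/2-\Psi^+_{p,w}(s)\}+I_w^+(x)$ is convex in $x$ and vanishes at $x=\rr$. Thus
\[
\mc I^+((1-t)x+t\rr)\le(1-t)\,\mc I^+(x)\qquad(0\le t\le1),
\]
which gives strict monotonicity.

Now let $\rr_1<x<\rho(d_1)$. Then $d_1>\omega(x)$, so we can choose $w'>\omega(x)$ with $d_1+G(w')>x$. If $w_1\ge w'$, then $I^-_{w_1}(x)\ge I^-_{w'}(x)>0$. If $w_1<w'$, take $\Theta_1=\diag(s,0,\dots,0)$ and the other $\Theta_i$ equal to zero. Since $\lambda_1(M_1)\le x$, this gives
\[
L_{\mathbf w}(M)\ge\frac s2(d_1+G(w')-x)-Cs^2,
\]
which is positive for small $s$. Hence $\mc I^-(x)>0$.

Finally, suppose that $\mc I^-(x)<\infty$. Raising $w_i$ to $\omega(x)$ costs nothing and does not increase $L_{\mathbf w}$, while $I_w^-(x)\to\infty$ as $w\to\infty$. So we may restrict the infimum to $w_i\in[\omega(x),C]$. Choose $x_*>x$ larger than $\rho(C)$ and $d_1+G(\omega(x))$. Then $I^-_{w_i}(x_*)=0$, and $L_{\mathbf w}(x_*\mathbf1)=0$ by Jensen's inequality. Replacing $M$ by $(1-t)M+tx_*\mathbf1$ and using convexity, we obtain
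\[
\mc I^-((1-t)x+tx_*)\le(1-t)\,\mc I^-(x),
\]
which gives strict monotonicity.
\end{proof}

\end{document}
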